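# Storage capacity of planar graphs without Grötzsch's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar, McGregor and Vorotnikova proved that fractional clique packing approximates the storage capacity of a planar graph within a factor 3/2, and within 4/3 if the graph is triangle-free. Their proof rests on Grötzsch's three-colour theorem. We prove their theorem in its full parametrised form, using only Euler's formula and König's matching theorem. The core is a one-page proof that a triangle-free planar graph has an independent set containing more than a third of its vertices. A separate short argument improves 3/2 to 4/3 for all planar graphs. It also gives their factor 2 for index coding without the Four Colour Theorem.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n=|G|$ vertices, independence number $\alpha$ and vertex cover number $\tau=n-\alpha$. Write $N[v]=N(v)\cup\{v\}$.

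The *storage capacity* $\mathrm{Cap}(G)$ is the supremum, over all $q\ge2$, of the base-$q$ joint entropy of $q$-ary random variables $(X_v)_{v\in V}$ such that each $X_v$ is determined by $X_{N(v)}$.

For the *index coding rate* $\mathrm{Ind}(G)$, the $X_v$ are instead independent and uniform. The rate is the infimum of the base-$q$ entropy of a message $Y$ such that each $X_v$ is determined by $Y$ and $X_{N(v)}$.

The *fractional clique packing number* $\mathrm{CP}(G)$ is the maximum of $\sum_C x_C(|C|-1)$ over nonnegative weights on cliques satisfying $\sum_{C\ni v}x_C\le1$ for every $v$. For planar graphs this linear program has polynomial size.

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 3]). *Let $G$ be a planar graph with at least one edge. Let $T$ be the vertex set of a maximal family of $t$ vertex-disjoint triangles, and let $k=\tau(G-T)$. Then*
$$1\le \frac{\mathrm{Cap}(G)}{\mathrm{CP}(G)}\le\frac{3t+k}{2t+3k/4}.$$
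*In particular the ratio is at most $3/2$, and at most $4/3$ if $G$ is triangle-free.*

### Previous proofs

The proof in [1] removes triangles, following Bar-Yehuda and Even [2]. It then combines LP duality, half-integrality and Grötzsch's theorem [3] to show that $\tau\le\frac43\mathrm{CP}$ for triangle-free planar graphs. I know of no essentially different proof.

Almost all of the difficulty lies in the cited colouring theorem. Since $\mathrm{CP}\le n/2$ for triangle-free graphs, any proof of $\tau\le\frac43\mathrm{CP}$ must establish $\alpha\ge n/3$. The simplest routes to that bound known to me are these.

- Kostochka and Yancey [4] prove Grötzsch's theorem using a potential function on 4-critical graphs, six structural claims, discharging, and the folding of 4-faces.
- Dvořák [5] proves it through a stronger precolouring-extension statement, with five lemmas and discharging relative to an outer cycle.
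- Steinberg and Tovey [6] obtain $\alpha\ge(n+1)/3$ from a strengthening of Grötzsch's theorem.
- Dvořák, Masařík, Musílek and Pangrác [7] work directly with independent sets and also characterise the extremal graphs. They use five configurations, five discharging rules and an analysis of innermost short cycles.

### What is new

**A simpler complete proof of Theorem A (Sections 2 and 3).** It uses no colourings, no distinguished outer cycle and no discharging rules. Beyond basic plane topology, it quotes only Euler's formula and König's theorem.

The local reductions are variants of those in [5, 7]. Much of the work in those papers goes into handling short separating cycles, and one observation removes that work here. Induct on the *strict* inequality $3\alpha-n\ge1$. A graph with a separating clique splits into two parts, each contributing at least 1, so it has slack. Every separating cycle that could obstruct a reduction leaves a separating clique when one closed neighbourhood is deleted. The splitting itself is a form of the standard fact that connected $\alpha$-critical graphs have no clique cutset (see [8, Lemma 12]).

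**A stronger bound (Section 4).** This is not needed for Theorem A.

**Theorem B.** *Every planar graph satisfies $\mathrm{Cap}\le\tau\le\frac43\mathrm{CP}$.*

Theorem B gives the factor 2 for index coding from [1] using only the Five Colour Theorem. With the Four Colour Theorem, which [1] uses, it gives $7/4$.

## 2. Independent sets in triangle-free planar graphs

Put $s(H)=3\alpha(H)-|H|$. For every vertex $v$ of a graph $H$,
$$s(H-v)\le s(H)+1,\qquad s(H-N[v])\le s(H)+\deg(v)-2. \tag{1}$$
The second inequality holds because $v$ can be added to any independent set of $H-N[v]$.

**Lemma 1** (the bound of [6]). *Every nonempty triangle-free planar graph has $s\ge1$.*

**Proof.** Let $G$ be a counterexample with the fewest vertices, drawn on the sphere. It is connected, since $s$ is additive over components.

If $\deg(v)\le2$, then $G-N[v]$ must be empty, by (1) and minimality. Then $G$ is a path on at most three vertices, which is not a counterexample. So $G$ has minimum degree at least 3.

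Call a triangle-free plane graph $H$ *tight* if $|H|<|G|$ and $s(H)\le1$. Call a cycle *short* if its length is at most 5. Short cycles in triangle-free graphs have no chords.

**Claim 1.** *No clique separates a tight graph.*

Suppose a tight graph $H$ is partitioned into a clique $K$ and nonempty sets $A,B$ with no edges between $A$ and $B$. Identifying vertex sets with induced subgraphs, put
$$X=\{x\in K:\alpha(A\cup\{x\})>\alpha(A)\},\qquad A'=A\cup(K\setminus X),\qquad B'=B\cup X.$$
An independent set meets $K$ at most once, so $\alpha(A')=\alpha(A)$. A maximum independent set of $B'$ contains at most one vertex of $X$. By the definition of $X$, it extends by $\alpha(A)$ vertices of $A$. Hence $s(H)\ge s(A')+s(B')\ge2$ by minimality, a contradiction.

**Claim 2.** *A vertex $v$ of degree 2 in a tight graph $H$ lies on a 5-cycle, and every short cycle through $v$ bounds a face.*

Contract both edges $va,vb$ at $v$ into one vertex $v^*$, obtaining a planar graph $H'$. Every independent set of $H'$ gives a larger one in $H$: replace $v^*$ by $a,b$ if it is present, and otherwise add $v$. Thus $s(H')\le s(H)-1\le0$. By minimality $H'$ has a triangle, which must come from a 5-cycle through $v$.

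Now let $C$ be any short cycle through $v$. The graph $H-N[v]$ is tight by (1), and $C-N[v]$ is a clique. By Claim 1, one side of $C$ contains no vertex. As $C$ has no chord, that side is a face.

**Claim 3.** *A vertex $v$ of degree 3 in $G$ lies on three pentagonal faces and on no 4-cycle.*

Let $N(v)=\{a,b,c\}$. By (1), $G-c$ is tight, so Claim 2 applies to $v$ in $G-c$. Any short cycle $C$ through the path $avb$ avoids $c$, and hence bounds a face of $G-c$. That face cannot contain $c$, since $c$ would then have at least three neighbours on $C$, two of them adjacent.

So $C$ bounds the face of $G$ between the edges $va$ and $vb$. There is therefore at most one such $C$. By Claim 2 there is one of length 5. The same holds for the other two pairs of neighbours.

**Finding a pentagon.** Every face $f$ of $G$ has length $|f|\ge4$, and Euler's formula gives
$$\sum_v(\deg(v)-4)+\sum_f(|f|-4)=-8.$$
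So there are more vertices of degree 3 than pentagonal faces. Each such vertex lies on three pentagonal faces. Hence some face $P=v_1v_2v_3v_4v_5$ has at least four vertices of degree 3, say $v_1,\dots,v_4$.

For $i\le4$, let $u_i$ be the neighbour of $v_i$ outside $P$. Since $v_i$ lies on no triangle or 4-cycle, it is the only neighbour of $u_i$ in $P$. So the $u_i$ are distinct. For $i\le3$, the face across $v_iv_{i+1}$ is a pentagon $v_iu_iw_iu_{i+1}v_{i+1}$ with $w_i\notin P$.

Form $F$ from $G-V(P)$ by adding the edge $u_1u_4$ and a new vertex $z$ adjacent to $u_2,u_3$. Draw these along the old paths $u_1v_1v_5v_4u_4$ and $u_2v_2v_3u_3$.

```
        .-v5-.
        |    |
  u1---v1    v4---u4        u1-----------u4
  |     |    |     |        |             |
  w1    | P  |    w3        w1           w3
  |     |    |     |        |             |
  u2---v2----v3---u3        u2-----z-----u3
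  |                |        |             |
  '-------w2-------'        '------w2-----'
          G                        F
```

**$F$ is simple and triangle-free.** The vertices $u_2,u_3$ are nonadjacent, since both are adjacent to $w_2$. It remains to exclude a $u_1$–$u_4$ path $Q$ of length at most 2 in $G-V(P)$.

Such a path forms a cycle $C$ with $u_1v_1v_5v_4u_4$. Let $Z$ be the set of vertices strictly on the side of $C$ away from the face $P$. Since $v_2,v_3\notin Z$, neither $v_1$ nor $v_4$ has a neighbour in $Z$.

Take a neighbour $p$ of $v_5$ outside $P$. It is neither $u_1$ nor $u_4$. It is not adjacent to $u_1$, since $v_1$ lies on no 4-cycle. Thus $p\notin C$. As the face $P$ fills the angle $v_1v_5v_4$ on its side of $C$, we have $p\in Z$.

Now $G-N[v_1]$ is tight by (1), and in it the clique $Q-u_1$ separates $p$ from $v_4$. This contradicts Claim 1.

**$F$ is tight.** An independent set of $F$ misses $u_1$ or $u_4$, say $u_1$ by symmetry. Add $v_1$ to it, and replace $z$ by $v_3$ if $z$ is present. The result is independent in $G$. So $\alpha(F)\le\alpha(G)-1$. Since $|F|=|G|-4$, we get $s(F)\le s(G)+1\le1$.

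By Claim 2, $z$ lies on a pentagonal face of $F$. But its two faces are $zu_2w_2u_3$ and $zu_2w_1u_1u_4w_3u_3$, of lengths 4 and 7. This contradiction proves the lemma. ∎

## 3. Proof of Theorem A

**The coding bounds.** The following standard inequalities (see [1]) hold for every graph:
$$\mathrm{CP}\le\mathrm{Cap}\le\tau,\qquad \alpha\le\mathrm{Ind}\le n-\mathrm{CP}. \tag{2}$$

The symbols on a vertex cover determine all the others, so $\mathrm{Cap}\le\tau$. In an index code, $Y$ and the symbols outside an independent set $I$ determine $X_I$, so $Y$ has entropy at least $|I|$.

For the other two inequalities, take a rational optimal packing $x$. Add weight to one-vertex cliques until every vertex has total weight exactly 1. Then $\sum_Cx_C=n-\mathrm{CP}$. Choose $q=2^m$ with every $mx_C$ an integer. Split the $m$ bits at each vertex $v$ into blocks, one of length $mx_C$ for each clique $C\ni v$.

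For each clique, form the bitwise sum modulo 2 of its blocks. Broadcasting these sums is an index code of rate $n-\mathrm{CP}$. The uniform distribution on the words for which all the sums vanish is a storage code of entropy $\mathrm{CP}$. This proves (2).

**The triangle-free part.** By maximality, $H=G-T$ is triangle-free. We show that $\mathrm{CP}(H)\ge3k/4$, using the double cover of Nemhauser and Trotter [9] and rounding as in Hochbaum [10].

Form a bipartite graph on two copies of $V(H)$, with edges $u'v''$ and $v'u''$ for each edge $uv$ of $H$. By König's theorem it has a matching and a vertex cover of the same size $\mu$. Give each edge of $H$ weight $1/2$ for each of its copies in the matching. This is a feasible packing, so $\mathrm{CP}(H)\ge\mu/2$.

Let $V_i$ be the set of vertices of $H$ with exactly $i$ copies in the cover. All neighbours of $V_0$ lie in $V_2$. Hence $V_2$ together with a vertex cover of $H[V_1]$ covers $H$. By Lemma 1,
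$$k\le |V_2|+\tfrac23|V_1|\le\tfrac23\bigl(2|V_2|+|V_1|\bigr)=\tfrac23\mu\le\tfrac43\mathrm{CP}(H).$$

**Adding the triangles.** Give each of the $t$ triangles weight 1, and add $T$ to a minimum vertex cover of $H$. With (2), this gives
$$2t+\tfrac34k\le\mathrm{CP}(G)\le\mathrm{Cap}(G)\le\tau(G)\le3t+k.$$
Theorem A follows. ∎

## 4. The factor 4/3 for all planar graphs

We need a known lemma (see [11, 12]). We derive it from Schönberger's form of Petersen's theorem [13]: *every edge of a bridgeless cubic multigraph lies in a perfect matching.*

**Lemma 2.** *The vertices of a planar graph can be 2-coloured with no monochromatic triangle.*

**Proof.** It suffices to treat triangulations. We show by induction that any non-monochromatic colouring of a face $D$ extends.

If some triangle is not a face, cut along it. Colour the part containing $D$, and then extend across that triangle to the other part.

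Otherwise, take a perfect matching of the dual that contains the dual of the monochromatic edge of $D$. Deleting the corresponding edges leaves a plane graph whose faces all have length 4, so it is bipartite. Every triangle keeps two edges, so a proper 2-colouring of this graph makes no triangle monochromatic. Up to swapping colours, it agrees with the given colouring of $D$. ∎

**Proof of Theorem B.** As in Section 3, $n-\mathrm{CP}$ is the minimum of $\sum_Cx_C$ over nonnegative clique weights covering every vertex exactly once. By LP duality there are reals $y_v$ with
$$\sum_vy_v=n-\mathrm{CP},\qquad \sum_{v\in C}y_v\le1\quad\text{for every clique }C.$$
Let $\ell(\theta)$ be the number of vertices with $y_v>\theta$.

If $G[S]$ is triangle-free and has at least $i$ isolated vertices, then Lemma 1 applied to the other $|S|-i$ vertices gives
$$3\alpha(G)\ge|S|+2i. \tag{3}$$

Fix $r\in(\frac14,\frac13)$, so that $r<1-2r<2r<1-r$. Put
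$$B=\{v:y_v>1-2r\},\qquad M=\{v:r<y_v\le1-2r\}.$$
No triangle of $G[B\cup M]$ meets $B$, since its weight would exceed 1. By Lemma 2, there is a set $M'\subseteq M$ with $|M'|\ge|M|/2$ such that $G[B\cup M']$ is triangle-free.

Vertices with $y_v>2r$ are isolated in $G[B]$, and those with $y_v>1-r$ are isolated in $G[B\cup M']$. Applying (3) to these two graphs gives
$$3\alpha\ge\ell(1-2r)+2\ell(2r),\qquad 3\alpha\ge\tfrac12\ell(r)+\tfrac12\ell(1-2r)+2\ell(1-r).$$
Add the first inequality to twice the second, and integrate over $r\in(\frac14,\frac13)$:
$$\tfrac34\alpha\ \ge\ \int_{1/4}^{1/3}\ell+\int_{1/3}^{1/2}\ell+\int_{1/2}^{2/3}\ell+4\int_{2/3}^{3/4}\ell\ \ge\ \int_{1/4}^{1}\ell.$$
The last step holds because $\ell$ is nonincreasing. Since every $y_v\le1$,
$$\int_{1/4}^1\ell\ \ge\ \sum_v\bigl(y_v-\tfrac14\bigr)=\tfrac34n-\mathrm{CP}.$$
Therefore $\mathrm{CP}\ge\frac34(n-\alpha)=\frac34\tau$. ∎

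The constant in $\tau\le\frac43\mathrm{CP}$ is best possible. There are arbitrarily large triangle-free planar graphs with $\alpha=(n+1)/3$ [6], and they have $\mathrm{CP}\le n/2$. We do not claim that $4/3$ is optimal for $\mathrm{Cap}/\mathrm{CP}$.

**Index coding.** By Theorem B and (2), every nonempty planar graph satisfies
$$1\le\frac{n-\mathrm{CP}}{\mathrm{Ind}}\le\frac34+\frac{n}{4\alpha}. \tag{4}$$
The right side is at most:

- $3/2$ for triangle-free graphs, by Lemma 1;
- $2$ in general, by the Five Colour Theorem;
- $7/4$ in general, by the Four Colour Theorem.

The three $t$-dependent bounds of [1, Theorem 4] also follow, with $T$ maximal as in the proof given there. Lemma 1 gives $\alpha\ge(n-3t)/3$, so for $t<n/3$ the ratio in (4) is at most $\frac34+\frac{3n}{4n-12t}$. This implies the first bound. The second, $\frac74+\frac tn$, follows from the bound $7/4$. The third, $4-\frac{8t}n$, follows from $\mathrm{CP}\ge2t$ and $\alpha\ge n/4$. These last two refinements still use the Four Colour Theorem, as they do in [1].

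The weighted analogue of $(n-\mathrm{CP})/\alpha$ is the imperfection ratio of Gerke and McDiarmid [14]. I recall a bound of $11/6$ for planar graphs from that line of work. I have not checked it against the source, and it is not used here.

## References

1. A. Mazumdar, A. McGregor, S. Vorotnikova, *Storage capacity as an information-theoretic vertex cover and the index coding rate*, arXiv:1706.09197.
2. R. Bar-Yehuda, S. Even, *On approximating a vertex cover for planar graphs*, STOC 1982, 303–309.
3. H. Grötzsch, *Ein Dreifarbensatz für dreikreisfreie Netze auf der Kugel*, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 8 (1959), 109–120.
4. A. Kostochka, M. Yancey, *Ore's conjecture for $k=4$ and Grötzsch theorem*, arXiv:1209.1173.
5. Z. Dvořák, *A simplified discharging proof of Grötzsch theorem*, arXiv:1311.7636.
6. R. Steinberg, C. A. Tovey, *Planar Ramsey numbers*, J. Combin. Theory Ser. B 59 (1993), 288–296.
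7. Z. Dvořák, T. Masařík, J. Musílek, O. Pangrác, *Triangle-free planar graphs with the smallest independence number*, arXiv:1606.06265.
8. W. Cames van Batenburg, J. Goedgebeur, G. Joret, *Large independent sets in triangle-free cubic graphs: beyond planarity*, arXiv:1911.12471.
9. G. L. Nemhauser, L. E. Trotter, *Vertex packings: structural properties and algorithms*, Math. Programming 8 (1975), 232–248.
10. D. S. Hochbaum, *Efficient bounds for the stable set, vertex cover and set packing problems*, Discrete Appl. Math. 6 (1983), 243–254.
11. J.-G. Penaud, *Une propriété de bicoloration des hypergraphes planaires*, Cahiers Centre Études Rech. Opér. 17 (1975), 345–349.
12. M. Karpiński, K. Piecuch, *Linear-time algorithm for vertex 2-coloring without monochromatic triangles on planar graphs*, arXiv:2110.04606.
13. T. Schönberger, *Ein Beweis des Petersenschen Graphensatzes*, Acta Sci. Math. (Szeged) 7 (1934), 51–57.
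14. S. Gerke, C. McDiarmid, *Graph imperfection*, J. Combin. Theory Ser. B 83 (2001), 58–78.
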